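\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Quantum Data Processing with a Finite Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fidelity, trace distance and quantum mutual information obey the data processing inequality, but no fixed number of copies suffices to estimate them without bias. Directly measurable substitutes have been proposed for over twenty years, among them the Hilbert--Schmidt distance, the super-fidelity and the geometric discord. Each of these three violates data processing. The counterexamples leave open whether a better formula, perhaps using many more copies, could succeed.

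This paper settles that question in every dimension $d$. A nonconstant measure of two states that obeys data processing and has a finite-copy unbiased estimator exists \emph{only for qubits}. More generally, no such measure compares $(d-1)^2$ or fewer states, while $(d-1)^2+7$ states always suffice. For bipartite correlation, such a measure exists if and only if the two local dimensions are equal, and it can detect every correlated state only for two qubits. The least number of copies lies between $2(d-1)^2+2$ and $2(d-1)^2+14$. The upper bounds rest on a new inequality: although quantum channels can stretch Hilbert--Schmidt lengths, they never increase the volume of a simplex of states of dimension $(d-1)^2+6$ or more.
\end{abstract}

\section{Introduction}

An experimenter who can prepare copies of unknown quantum states often wants a single number, not a full tomography. Two tasks are typical:
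\begin{itemize}
\item Distinguishability: how different are two, or several, states?
\item Correlation: how strongly do the two parts of a state depend on each other?
\end{itemize}
A useful measure for either task should be
\begin{itemize}
\item \emph{monotone}: noise never increases it (the data processing inequality);
\item \emph{finite-copy}: it is the mean outcome of an experiment on a fixed number of copies;
\item \emph{nonconstant}: it distinguishes at least two inputs.
\end{itemize}

The standard measures are monotone but not finite-copy. The squared Hilbert--Schmidt distance $\tr(\rho-\sigma)^2$ is finite-copy, since swap tests estimate it \cite{ekert}, but it is not monotone beyond qubits \cite{ozawa,pwpr}. Later proposals met the same difficulty (Section~\ref{sec:related}), and each was refuted by its own counterexample. We do not know a formal conjecture on the matter, but this series of proposals raises an evident existence question. Counterexamples cannot answer it, because there are infinitely many polynomials to try.

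\paragraph{Main contribution} We answer the existence question for both tasks, and we determine the resources needed up to an additive constant.
\begin{itemize}
\item Distinguishability (Theorem~\ref{thm:main}): for $d\ge3$, no measure of two states has all three properties. This remains true when ``finite-copy'' is weakened to a differentiability condition. The least number of states that can be compared by a measure with all three properties lies between $(d-1)^2+1$ and $(d-1)^2+7$.
\item Correlation (Theorem~\ref{thm:cor}): a measure with all three properties exists exactly when the local dimensions are equal. The least number of copies is $4$ for two qubits and $2d^2-4d+O(1)$ in general. Local single-copy measurements attain this, and the lower bound allows arbitrary collective measurements.
\end{itemize}
For $d\geq 3$ we do not determine the additive constant. The bounds differ by at most six states, or twelve copies.

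\paragraph{Main technical contribution} The lower bounds come from a rigidity property at the boundary of the state space. If one level of the system is unused, it can be filled by an erasure and emptied by a state preparation. To first order, these two operations force a differentiable monotone to be constant. The upper bounds come from a volume contraction inequality for quantum channels. The two arguments are unrelated, but both lead to the scale $(d-1)^2$.

\subsection{Roadmap}
Section~\ref{sec:model} gives the definitions. Section~\ref{sec:vol} proves volume contraction and constructs the measures. Section~\ref{sec:dist} treats distinguishability, and Section~\ref{sec:cor} treats correlation. Section~\ref{sec:con} discusses what remains open.

\section{Related work}\label{sec:related}

\paragraph{Distinguishability} Ozawa \cite{ozawa} showed that channels can increase the Hilbert--Schmidt distance. P\'erez-Garc\'ia, Wolf, Petz and Ruskai \cite{pwpr} analyzed contractivity for all Schatten norms, including the exceptional qubit case. The super-fidelity \cite{miszczak,mendonca} is computable from swap tests but is not monotone \cite{mendonca}. Liang et al.\ \cite{liang} survey further candidates. Winter \cite{winter} proved that the fidelity of two pure states cannot be sampled as a Bernoulli variable. These results concern particular formulas, whereas Theorem~\ref{thm:main} covers all finite-copy formulas.

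\paragraph{Correlation} Piani \cite{piani} observed that the geometric discord \cite{dakic} can grow under a channel on the unmeasured party. Peled et al.\ \cite{peled} used minors of the correlation matrix to detect entanglement and discord. Our construction also uses minors, and the new point is to identify sizes for which they are monotone. Wolf and Cirac \cite{wc} proved $|\det T|\le1$ for every channel $T$, which is volume contraction in the top dimension. Lorenzo et al.\ \cite{lorenzo} used it to witness non-Markovianity. It also makes the squared determinant of the full correlation matrix a monotone that uses $2d^2$ copies. Theorem~\ref{thm:cor} shows that this number is never optimal (Table~\ref{tab}).

\paragraph{Classical distributions} Kong \cite{kong20} showed that the squared determinant of a $C\times C$ joint distribution is monotone and has an unbiased estimator from $2C$ samples. We use that paper's device of multiplying two independent determinant estimates. Aznag et al.\ \cite{aznag} study the uniqueness and sample complexity of this measure on small alphabets. Kong \cite{kong26} studies the limits of polynomial dependence measures, including their behavior on rank-deficient distributions. That paper is the closest earlier work. Our lower bounds address the quantum counterpart of its question, and we claim no novelty for the commuting case.

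\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Correlation measure on $\mathbb C^d\otimes\mathbb C^d$ & Monotone & Copies\\
\midrule
Quantum mutual information & yes & no finite number\\
$\|\rho-\rho_A\otimes\rho_B\|^2$ & only for $d=2$ & $4$\\
Squared determinant (from \cite{wc,kong20}) & yes & $2d^2$\\
\midrule
\textbf{Definition \ref{def:vol}} & yes & $\le\min\{2d^2-2,\ 2(d-1)^2+14\}$\\
\textbf{Every nonconstant monotone} & yes & $\ge2(d-1)^2+2$\\
\bottomrule
\end{tabular}
\caption{Copies needed for unbiased estimation.}\label{tab}
\end{table}

\section{Monotone and Finite-Copy Measures}\label{sec:model}

\paragraph{Basic notations} All local dimensions are at least $2$. Let $H_d$ be the real space of Hermitian $d\times d$ matrices, with the Hilbert--Schmidt norm $\|\cdot\|$, and let $H_d^0$ be its traceless subspace. A \emph{channel} is a completely positive trace-preserving map from a system to itself. We regard a channel $T$ as an operator on $H_d$ and write $T_0$ for its restriction to $H_d^0$.

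For operators on $H_d$, the symbols $\Tr$ and $\|\cdot\|_F$ denote the trace and the Frobenius norm. The complexification of $X\mapsto AXA^*$ is $A\otimes\bar A$, so
\begin{equation}\label{eq:trace}
\Tr(X\mapsto AXA^*)=|\tr A|^2 .
\end{equation}
The \emph{operator Schmidt rank} of $\rho\in H_a\otimes H_b$ is the least $\ell$ such that $\rho=\sum_{i=1}^{\ell}A_i\otimes B_i$ with Hermitian $A_i,B_i$.

\begin{definition}[Monotones]
An \emph{$m$-state monotone} is a real function $F$ of $m$ states on $\mathbb C^d$ such that
\[F(T\rho_1,\dots,T\rho_m)\le F(\rho_1,\dots,\rho_m)\]
for every channel $T$. A \emph{correlation monotone} is a real function $F$ of a state on $\mathbb C^a\otimes\mathbb C^b$ such that $F((S\otimes T)\rho)\le F(\rho)$ for all local channels $S,T$.
\end{definition}

A fidelity is covered by changing its sign. We assume no symmetry, convexity or normalization, and no consistency between different dimensions.

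Local channels can turn any state into any product state. Hence a correlation monotone takes one value on all product states, and this value is its minimum. We call it \emph{faithful} if only product states attain the minimum.

\begin{definition}[Finite-copy]
A function of a state is \emph{$t$-copy} if it equals $\tr(O\rho^{\otimes t})$ for a fixed Hermitian $O$. It is \emph{finite-copy} if it is $t$-copy for some $t$. For a tuple of states we use $\rho_1^{\otimes t}\otimes\dots\otimes\rho_m^{\otimes t}$ in place of $\rho^{\otimes t}$.
\end{definition}

The mean outcome of any experiment on $t$ copies has this form, whether the experiment is adaptive or collective. A finite-copy function is a polynomial in the matrix entries. Conversely, every real polynomial is finite-copy \cite{brun}: homogenize it with $\tr\rho=1$ and write each monomial as the expectation of a tensor product.

\section{Volume based Measures}\label{sec:vol}

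Set $k(2)=2$, and for $d\ge3$ set
\[
k(d)=d^2-\Big\lfloor \frac{2(d-1)^2}{d+2}\Big\rfloor .
\]
The fraction equals $2d-8+18/(d+2)$, and for $d\geq3$ it lies between $1$ and $2d-2$. Therefore, for every $d\ge 2$,
\begin{equation}\label{eq:k}
(d-1)^2+1\le k(d)\le\min\{d^2-1,\ (d-1)^2+7\}.
\end{equation}
Throughout this section $k=k(d)$ and $j=k-1$.

Fix an orthonormal basis $G_1,\dots,G_{d^2-1}$ of $H_d^0$ and put $G_0=I$. For a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$, define the correlation matrix $R$ and the covariance matrix $C$ by
\[
R_{xy}=\tr\big(\rho\,(G_x\otimes G_y)\big)\quad(x,y\ge0),\qquad
C_{xy}=R_{xy}-R_{x0}R_{0y}\quad(x,y\ge1).
\]
Thus $\rho-\rho_A\otimes\rho_B=\sum_{x,y\ge1}C_{xy}\,G_x\otimes G_y$.

\begin{definition}\label{def:vol}
With $\mathcal I,\mathcal J$ ranging over subsets of $\{1,\dots,d^2-1\}$, let
\begin{align*}
\Vol(\rho_1,\dots,\rho_k)&=\|(\rho_2-\rho_1)\wedge\dots\wedge(\rho_k-\rho_1)\|^2,\\
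\Cor(\rho)&=\|{\wedge^{j}}C\|_F^2=\sum_{|\mathcal I|=|\mathcal J|=j}(\det C_{\mathcal I,\mathcal J})^2 .
\end{align*}
\end{definition}

Both measures are monotone because of the following inequality.

\begin{lemma}[Volume contraction]\label{lem:contract}
For every channel $T$ on $\mathbb C^d$, the singular values $s_1\ge s_2\ge\cdots$ of $T_0$ satisfy $s_1^2+\dots+s_j^2\le j$. Consequently $s_1\cdots s_\ell\le1$ for every $\ell$ with $j\le \ell\le d^2-1$.
\end{lemma}

The proof has two cases. A channel far from unitary has a small Frobenius norm. A channel close to unitary may stretch a few directions, but its loss is spread over about $2d$ directions or more, and a subspace of smaller codimension cannot avoid that loss.

\begin{proof}
The second assertion follows from the first, because the average of the $\ell$ largest $s_i^2$ is nonincreasing in $\ell$ and dominates their geometric mean.

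For $d=2$ we have $j=1$. On $H_2^0$ the Hilbert--Schmidt norm is a multiple of the trace norm, which channels do not increase. So assume $d\ge3$.

Diagonalizing the Choi matrix gives Kraus operators $K_0,K_1,\dots$ with
\[\tr K_i^*K_l=0\ \ (i\neq l),\qquad \lambda_i:=\|K_i\|^2,\qquad \lambda_0\ge\lambda_1\ge\cdots,\qquad \sum_i\lambda_i=d.\]
By \eqref{eq:trace}, $\|T\|_F^2=\sum_i\lambda_i^2$. Since $\tr T(I)=d$, we have $\|T(I/\sqrt d)\|^2\ge1$. Hence
\begin{equation}\label{eq:purity}
\|T_0\|_F^2\le\sum_i\lambda_i^2-1 .
\end{equation}

\emph{Case 1: $\lambda_0\le d-1$.} The vector $\lambda$ is majorized by $(d-1,1,0,\dots)$. So \eqref{eq:purity} and \eqref{eq:k} give $\|T_0\|_F^2\le(d-1)^2\le j$.

\emph{Case 2: $\lambda_0=d-\delta$ with $0\le\delta<1$.} Following $T$ by a unitary channel does not change the $s_i$. By the polar decomposition we may therefore assume $K:=K_0\succeq0$. Write
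\[T=\cK+\Phi,\qquad \cK(X)=KXK,\qquad \Phi(X)=\sum_{i\ge1}K_iXK_i^* .\]
The matrix $E=I-K^2=\sum_{i\ge1}K_i^*K_i$ has eigenvalues $h_1,\dots,h_d\ge0$ with sum $\delta$. The operator $\cK$ is self-adjoint with operator norm at most $1$, and $\|\Phi\|_F^2=\sum_{i\geq 1}\lambda_i^2\le\delta^2$.

Define $D=\id-\cK^2-(\cK\Phi+\Phi^*\cK)$. For every $X\in H_d$,
\[
\|X\|^2-\|TX\|^2=\langle X,DX\rangle-\|\Phi X\|^2\le\langle X,DX\rangle .
\]
Let $r=d^2-1-j=d^2-k$. Sum this inequality over orthonormal right singular vectors of $T_0$ for its $r$ smallest singular values. The projection onto their span has Frobenius norm $\sqrt r$, so Cauchy--Schwarz gives
\[r-\sum_{i>j}s_i^2\le\sqrt r\,\|D\|_F.\]
Together with \eqref{eq:purity} and $\sum_i\lambda_i^2\le(d-\delta)^2+\delta^2$, this yields
\begin{equation}\label{eq:reduce}
\sum_{i\le j}s_i^2\le j-2\delta(d-\delta)+\sqrt r\,\|D\|_F .
\end{equation}

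We bound the three terms in the expansion of $\|D\|_F^2$. First, using $\sum_xh_x^2\le\delta^2$,
\begin{align*}
\|\id-\cK^2\|_F^2&=\sum_{x,y}\big(1-(1-h_x)(1-h_y)\big)^2
=d^2-2(d-\delta)^2+\Big(d-2\delta+\sum_xh_x^2\Big)^2\\
&\le\delta^2(2d+2-4\delta+\delta^2)\le\delta^2(2d+3-4\delta).
\end{align*}
Second, the cross term is $-4\Tr(\cK\Phi)+4\Tr(\cK^3\Phi)$. For $i\ge1$ we have $\tr KK_i=0$, and $K^3=K-EK$. So \eqref{eq:trace} gives $\Tr(\cK\Phi)=0$ and
\[
4\Tr(\cK^3\Phi)=4\sum_{i\ge1}|\tr EKK_i|^2\le4\delta\,\|EK\|^2=4\delta\sum_xh_x^2(1-h_x)\le\delta^2 ,
\]
where the last step uses $h(1-h)\le1/4$. Third, $\|\cK\Phi+\Phi^*\cK\|_F^2\le4\|\Phi\|_F^2\le4\delta^2$. Altogether,
\[\|D\|_F^2\le2\delta^2(d+4-2\delta).\]

By \eqref{eq:reduce}, it now suffices that $r\le2(d-\delta)^2/(d+4-2\delta)$. The logarithmic derivative of the right side in $\delta$ is $-2/(d-\delta)+2/(d+4-2\delta)<0$. On $[0,1]$ the right side is therefore at least $2(d-1)^2/(d+2)$, and $r$ is the integer part of this number.
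\end{proof}

\begin{lemma}\label{lem:props}
The measures $\Vol$ and $\Cor$ have the following properties.
\begin{description}
\item[Monotonicity] $\Vol$ is a $k$-state monotone and $\Cor$ is a correlation monotone.
\item[Nontriviality] Both are nonconstant, and $\Cor$ is faithful when $d=2$.
\item[Estimation] $\Vol$ uses two copies of each state. $\Cor$ is $2k$-copy, and local single-copy measurements suffice.
\end{description}
\end{lemma}

\begin{proof}
A channel acts on the wedge product in $\Vol$ by $\wedge^jT_0$, whose operator norm is $s_1\cdots s_j\le1$. Local channels replace $C$ by $S_0CT_0^{\top}$, and
\[\wedge^j(S_0CT_0^\top)=(\wedge^jS_0)(\wedge^jC)(\wedge^jT_0)^\top.\]
This proves monotonicity.

$\Vol$ vanishes on equal states. It is positive on affinely independent states, which exist because $k\le d^2$. $\Cor$ vanishes on product states. For the maximally entangled state, $C_{xy}=\tr(G_xG_y^\top)/d$ is an invertible matrix, so $\Cor>0$. When $d=2$, we have $\Cor(\rho)=\|\rho-\rho_A\otimes\rho_B\|^2$, which is faithful.

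The wedge product in $\Vol$ is affine in each state, since terms containing $\rho_1$ twice vanish. Thus $\Vol$ has degree at most two in each state.

For $\Cor$, we have $R_{00}=1$, and a Schur complement gives
\[\det C_{\mathcal I,\mathcal J}=\det R_{\{0\}\cup\mathcal I,\{0\}\cup\mathcal J}.\]
One copy yields an unbiased estimate of $R$: choose $(x,y)$ uniformly, measure $G_x$ and $G_y$ locally, put $d^4$ times the product of the outcomes in position $(x,y)$, and put zeros elsewhere. Given $k$ independent estimates, take the $i$-th row of each $k\times k$ submatrix from the $i$-th estimate. By multilinearity, the resulting determinants are unbiased for the minors of $R$. As in \cite{kong20}, repeat this with $k$ fresh copies and multiply the two estimates of each minor. The sum over $\mathcal I,\mathcal J$ has mean $\Cor(\rho)$.
\end{proof}

\section{Measures of Distinguishability}\label{sec:dist}

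A function $F$ on a convex set is \emph{differentiable} at $\rho$ if there is a linear functional $L$ with $F(\rho')=F(\rho)+L(\rho'-\rho)+o(\|\rho'-\rho\|)$ as $\rho'\to\rho$ within the set. The point $\rho$ may lie on the boundary.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider $m\ge2$ states on $\mathbb C^d$.
\begin{enumerate}
\item Let $m\le d-1$. If a continuous monotone is differentiable at every tuple whose states all have the same $(d-1)$-dimensional support, then it is constant.
\item If $m\le(d-1)^2$, every finite-copy monotone is constant.
\item If $m\ge k(d)$, and in particular if $m\ge(d-1)^2+7$, there is a nonconstant monotone that uses two copies of each state.
\end{enumerate}
In particular, a nonconstant finite-copy monotone of two states exists if and only if $d=2$.
\end{theorem}

Part 1 also excludes smooth post-processing of finitely many measured expectations. For example, the super-fidelity $\tr\rho\sigma+\sqrt{(1-\tr\rho^2)(1-\tr\sigma^2)}$ is continuous, and it is differentiable when neither state is pure. These two properties already force it to violate data processing for every $d\ge3$.

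We prove the lower bounds in a setting that will also serve for correlation. Let $\cB$ be either $H_b$ or its diagonal subspace. Fix a positive definite state $\beta\in\cB$, and let
\[
\cX=\{\rho\in H_d\otimes\cB:\ \rho\succeq0,\ \tr_A\rho=\beta\}.
\]
Tuples are the case of diagonal $\cB$ with $b=m$ and $\beta=I/m$, through $\rho=\frac1m\sum_i\rho_i\otimes|i\rangle\langle i|$.

In the next two lemmas, $F:\cX\to\mathbb R$ is nonincreasing under channels on the first system $A$. Replacement channels show that $c:=F(\tau\otimes\beta)$ does not depend on the state $\tau$, and that $F\ge c$.

Write $\mathbb C^d=P\oplus\mathbb Ce$, where $e$ is a unit vector orthogonal to $P$. Let $\Pi$ be the projection onto $P$, and let $\pi=\Pi/(d-1)$. Denote by $H(P)$ the Hermitian matrices supported on $P$, and by $H^0(P)$ the traceless ones. Define the convex set
\[
\cC=\Big\{\sum_i\sigma_i\otimes Y_i:\ \sigma_i\text{ a state on }P,\ \ 0\preceq Y_i\in\cB,\ \ \sum_iY_i=\beta\Big\}\subset\cX ,
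\]
where the sums are finite. For $X\in H^0(P)$, $Y\in\cB$ and small $\eta>0$,
\[
\pi\otimes\beta+\eta^2X\otimes Y=\tfrac12(\pi+\eta X)\otimes(\beta+\eta Y)+\tfrac12(\pi-\eta X)\otimes(\beta-\eta Y)\in\cC .
\]
So $\cC$ has affine hull $\pi\otimes\beta+H^0(P)\otimes\cB$, and $\pi\otimes\beta$ lies in its relative interior $\cC^\circ$. Every point of $\cC^\circ$ is a convex combination that gives positive weight to $\pi\otimes\beta$. It is therefore positive definite on $P\otimes\mathbb C^b$.

\begin{lemma}[An unused level]\label{lem:spare}
If $F$ is differentiable on $\cX$ at every point of $\cC^\circ$, then $F=c$ on $\cC^\circ$.
\end{lemma}

\begin{proof}
Fix $\rho\in\cC^\circ$ and let $L$ be the derivative of $F$ at $\rho$. The channel $X\mapsto(1-\varepsilon)X+\varepsilon(\tr X)ee^*$ sends $\rho$ to $\rho+\varepsilon(ee^*\otimes\beta-\rho)$. Letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq:erase}
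L(ee^*\otimes\beta-\rho)\le0 .
\end{equation}

Next, let $\sigma$ be a state on $P$ and let $0\preceq Y\in\cB$. Since $\rho$ is positive definite on $P\otimes\mathbb C^b$, the operator $\rho+\varepsilon(ee^*-\sigma)\otimes Y$ lies in $\cX$ for small $\varepsilon>0$. The channel
\[\mathcal R_\sigma(X)=\Pi X\Pi+(e^*Xe)\,\sigma\]
sends this operator to $\rho$. Hence $L((ee^*-\sigma)\otimes Y)\ge0$. Summing over the terms of any $\rho'=\sum_i\sigma_i\otimes Y_i\in\cC$ gives
\begin{equation}\label{eq:refill}
L(ee^*\otimes\beta-\rho')\ge0 .
\end{equation}

By \eqref{eq:erase} and \eqref{eq:refill}, $L(\rho'-\rho)\le0$ for all $\rho'\in\cC$. Since $\rho$ is relatively interior, $L$ vanishes on every direction parallel to $\cC$. This holds at each point of the convex set $\cC^\circ$, so $F$ is constant there. Its value is $F(\pi\otimes\beta)=c$.
\end{proof}

For polynomials, the conclusion extends from states with a small support to all states with a small operator Schmidt rank.

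\begin{lemma}[Low rank]\label{lem:rank}
If $F$ is a polynomial, then $F(\rho)=c$ for every $\rho\in\cX$ of operator Schmidt rank at most $(d-1)^2$.
\end{lemma}

\begin{proof}
Choose a subspace $W\subset H_d$ with $\dim W\le(d-1)^2$ and $\rho\in W\otimes\cB$. It contains $\rho_A$. So $W=\mathbb R\rho_A\oplus W_0$, where $W_0=W\cap H_d^0$ has dimension at most $(d-1)^2-1=\dim H^0(P)$.

Choose a linear map $\Lambda:H(P)\to H_d$ that sends $\pi$ to $\rho_A$ and maps $H^0(P)$ onto $W_0$. It preserves the trace and has image $W$, though it need not be positive. Choose $Z\in H(P)\otimes\cB$ with $(\Lambda\otimes\id)Z=\rho$. Then $\tr_AZ=\beta$, so $Z$ lies in the affine hull of $\cC$. Define
\[
Z_u=(1-u)\,\pi\otimes\beta+uZ,\qquad \Lambda_v(X)=(1-v)(\tr X)\frac Id+v\Lambda(X).
\]
For small $u>0$ we have $Z_u\in\cC^\circ$. The Choi matrix of $\Lambda_v$ is Hermitian, and it is positive definite at $v=0$. So for small $v>0$ the map $\Lambda_v\circ\mathcal R_\pi$ is a channel on $\mathbb C^d$, and it agrees with $\Lambda_v$ on $H(P)$. By monotonicity and Lemma~\ref{lem:spare},
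\[
c\le F\big((\Lambda_v\otimes\id)Z_u\big)\le F(Z_u)=c
\]
for all small $u,v>0$. The middle expression is a polynomial in $(u,v)$, so it equals $c$ identically. At $u=v=1$ it is $F(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For tuples, $\cC$ consists of all tuples of states on $P$, and every state of a tuple in $\cC^\circ$ has support exactly $P$. In part 1, Lemma~\ref{lem:spare} and continuity give $F=c$ on $\cC$. Since $m\le d-1$, the set $\cC$ contains a tuple of orthogonal pure states. A measure-and-prepare channel maps this tuple to any prescribed tuple. Thus $F\le c$ everywhere, and so $F=c$.

In part 2, the operator $\frac1m\sum_i\rho_i\otimes|i\rangle\langle i|$ has operator Schmidt rank at most $m$, so Lemma~\ref{lem:rank} applies. For part 3, apply $\Vol$ to the first $k(d)$ states and use Lemma~\ref{lem:props}. The final assertion follows because $k(2)=2$, while $2\le(d-1)^2$ for $d\ge3$.
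\end{proof}

\section{Measures of Correlation}\label{sec:cor}

\begin{theorem}[Correlation]\label{thm:cor}
Consider states on $\mathbb C^a\otimes\mathbb C^b$.
\begin{enumerate}
\item Every finite-copy correlation monotone attains its minimum on all states of operator Schmidt rank at most $(\max\{a,b\}-1)^2$. A nonconstant one exists if and only if $a=b$. A faithful one exists if and only if $a=b=2$.
\item For $a=b=d$, let $t(d)$ be the least $t$ for which a nonconstant $t$-copy correlation monotone exists. Then
\[2(d-1)^2+2\ \le\ t(d)\ \le\ 2k(d)\ \le\ \min\{2d^2-2,\ 2(d-1)^2+14\}.\]
In particular, $t(2)=4$.
\end{enumerate}
\end{theorem}

Thus for $a=b=d\ge3$, no finite-copy monotone can tell a product state from a perfectly correlated pair of classical $d$-valued variables. Nor can it detect any entangled pure state of Schmidt rank less than $d$.

\begin{proof}[Proof of Theorem~\ref{thm:cor}, Part 1]
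Assume $a\ge b$, and let $\rho$ have operator Schmidt rank at most $(a-1)^2$. If $\rho_B$ is positive definite, Lemma~\ref{lem:rank} with $d=a$ and $\beta=\rho_B$ gives
\begin{equation}\label{eq:blind}
F(\rho)=F(\rho_A\otimes\rho_B).
\end{equation}
Otherwise, first apply a weak depolarizing channel to $B$. This makes the marginal positive definite and does not increase the operator Schmidt rank. Letting the noise tend to zero proves \eqref{eq:blind} again. The right side of \eqref{eq:blind} is the minimum of $F$.

If $a>b$, every state has operator Schmidt rank at most $b^2\le(a-1)^2$, so $F$ is constant. If $a=b$, Lemma~\ref{lem:props} gives a nonconstant monotone, which is faithful for two qubits. If $a=b=d\ge3$, the correlated state $\frac1d\sum_i|ii\rangle\langle ii|$ has operator Schmidt rank $d\le(d-1)^2$, so no finite-copy monotone is faithful.
\end{proof}

The proof of \eqref{eq:blind} used monotonicity on $A$ only. Hence the defect of the geometric discord found in \cite{piani} has no polynomial repair when the unmeasured system $A$ is the larger one. A polynomial that never increases under channels on $A$ then depends on $\rho_B$ alone.

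\subsection{Copy Lower Bound}

Vanishing on all states of small rank forces a determinant to divide a suitable restriction of $F$. Since these states are minimizers, the determinant must divide it twice.

\begin{proof}[Proof of Theorem~\ref{thm:cor}, Part 2]
The upper bounds follow from Lemma~\ref{lem:props} and \eqref{eq:k}. For the lower bound, let $F(\rho)=\tr(O\rho^{\otimes t})$ be a nonconstant correlation monotone with minimum $c$. On $H_d\otimes H_d$ define
\[f(Z)=\tr(OZ^{\otimes t})-c\,(\tr Z)^t .\]
This is a nonzero homogeneous polynomial of degree $t$, and it is nonnegative on positive semidefinite operators.

\paragraph{The first rank at which $f$ is nonzero} For $\ell\ge1$ let
\[f_\ell(A_1,B_1,\dots,A_\ell,B_\ell)=f\Big(\sum_{i=1}^\ell A_i\otimes B_i\Big).\]
If $\ell\le(d-1)^2$, part 1 shows that $f_\ell$ vanishes whenever all $A_i,B_i$ are positive definite. These arguments form a nonempty open set, so $f_\ell$ is the zero polynomial. On the other hand, $f_{d^2}$ is nonzero. Let $\ell$ be the least index with $f_\ell\ne0$. Then $\ell\ge(d-1)^2+1\ge2$.

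\paragraph{Divisibility by the squared determinant} Choose positive definite $A_i,B_i$ at which $f_\ell$ is nonzero. For real $\ell\times\ell$ matrices $M$, put
\[g(M)=f\Big(\sum_{x,y}M_{xy}\,A_x\otimes B_y\Big).\]
The polynomial $g$ is homogeneous of degree $t$ and is nonzero at the identity matrix. If $M$ is singular, the argument of $f$ is a sum of $\ell-1$ products, so $g(M)=0$. At $M_0=\operatorname{diag}(1,\dots,1,0)$ the argument is positive definite, so $g\ge0$ near $M_0$. By Fact~\ref{fact:det} in the appendix, $(\det M)^2$ divides $g$. Hence $t\ge2\ell\ge2(d-1)^2+2$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

Beyond qubits, no nonconstant fidelity or distance can both obey data processing and be estimated without bias from a fixed number of copies. The two requirements become compatible once $(d-1)^2+O(1)$ states are compared together. For correlation they are compatible exactly when the local dimensions agree, at a cost of $2d^2-4d+O(1)$ copies.

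The additive constants remain open for $d\ge3$. Both lower bounds would be exact if every channel satisfied $s_1\cdots s_j\le1$ for $j=(d-1)^2$. We have not proved this. Theorem~\ref{thm:main} shows that the inequality fails for every smaller positive $j$, since otherwise the squared $j$-dimensional volume would be a nonconstant finite-copy monotone of at most $(d-1)^2$ states. Our lower bounds also concern exact monotonicity and a fixed number of copies. They do not exclude approximate monotones, or experiments that use an unbounded random number of copies.

\begin{thebibliography}{99}

\bibitem{aznag} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

\bibitem{brun} T.~A. Brun. Measuring polynomial functions of states. arXiv:quant-ph/0401067, 2004.

\bibitem{dakic} B.~Daki\'c, V.~Vedral and \v C.~Brukner. Necessary and sufficient condition for nonzero quantum discord. \emph{Phys. Rev. Lett.} 105, 190502, 2010.

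\bibitem{ekert} A.~K. Ekert, C.~Moura Alves, D.~K.~L. Oi, M.~Horodecki, P.~Horodecki and L.~C. Kwek. Direct estimations of linear and nonlinear functionals of a quantum state. \emph{Phys. Rev. Lett.} 88, 217901, 2002.

\bibitem{kong20} Y.~Kong. Dominantly truthful multi-task peer prediction with a constant number of tasks. \emph{SODA}, 2020. arXiv:1911.00272.

\bibitem{kong26} Y.~Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.

\bibitem{liang} Y.-C. Liang, Y.-H. Yeh, P.~E.~M.~F. Mendon\c ca, R.~Y. Teh, M.~D. Reid and P.~D. Drummond. Quantum fidelity measures for mixed states. \emph{Rep. Prog. Phys.} 82, 076001, 2019.

\bibitem{lorenzo} S.~Lorenzo, F.~Plastina and M.~Paternostro. Geometrical characterization of non-Markovianity. \emph{Phys. Rev. A} 88, 020102, 2013.

\bibitem{mendonca} P.~E.~M.~F. Mendon\c ca, R.~d.~J. Napolitano, M.~A. Marchiolli, C.~J. Foster and Y.-C. Liang. Alternative fidelity measure between quantum states. \emph{Phys. Rev. A} 78, 052330, 2008.

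\bibitem{miszczak} J.~A. Miszczak, Z.~Pucha{\l}a, P.~Horodecki, A.~Uhlmann and K.~\.Zyczkowski. Sub- and super-fidelity as bounds for quantum fidelity. \emph{Quantum Inf. Comput.} 9, 103--130, 2009.

\bibitem{ozawa} M.~Ozawa. Entanglement measures and the Hilbert--Schmidt distance. \emph{Phys. Lett. A} 268, 158--160, 2000.

\bibitem{peled} B.~Y. Peled, A.~Te'eni, A.~Carmi and E.~Cohen. Correlation minor norms, entanglement detection and discord. \emph{Sci. Rep.} 11, 2021.

\bibitem{pwpr} D.~P\'erez-Garc\'ia, M.~M. Wolf, D.~Petz and M.~B. Ruskai. Contractivity of positive and trace-preserving maps under $L_p$ norms. \emph{J. Math. Phys.} 47, 083506, 2006.

\bibitem{piani} M.~Piani. Problem with geometric discord. \emph{Phys. Rev. A} 86, 034101, 2012.

\bibitem{winter} A.~Winter. On the fidelity of two pure states. arXiv:quant-ph/0011053, 2000.

\bibitem{wc} M.~M. Wolf and J.~I. Cirac. Dividing quantum channels. \emph{Commun. Math. Phys.} 279, 147--168, 2008.

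\end{thebibliography}

\appendix
\section{Additional proof}

The following is a special case of a standard fact in real algebraic geometry.

\begin{fact}\label{fact:det}
Let $\ell\ge2$, and let $g$ be a real polynomial in the entries of an $\ell\times\ell$ matrix. Suppose that, near $M_0=\operatorname{diag}(1,\dots,1,0)$, the polynomial $g$ is nonnegative and vanishes on singular matrices. Then $(\det M)^2$ divides $g$.
\end{fact}

\begin{proof}
We first show that $\det$ divides any polynomial $p$ that vanishes on the singular matrices near $M_0$. Write $\det M=\mu x+\nu$, where $x=M_{\ell\ell}$, the polynomial $\mu$ is the leading minor of size $\ell-1$, and $\nu$ does not involve $x$. Division in the variable $x$ gives
\[\mu^Np=q\cdot\det+\,w\]
for some $N\geq 0$ and polynomials $q,w$, with $w$ independent of $x$. If the other entries are close to those of $M_0$, then $x=-\nu/\mu$ completes them to a singular matrix near $M_0$. So $w$ vanishes on an open set, and $w=0$. The determinant is irreducible and does not divide $\mu$, which has smaller degree. Therefore it divides $p$.

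Applying this to $g$ gives $g=\det\cdot\,h$. At each singular matrix near $M_0$ we have $\mu\ne0$, so $\det$ changes sign as $x$ varies. Since $g\ge0$ nearby, $h$ vanishes at that matrix. Applying the first step to $h$ finishes the proof.
\end{proof}

\end{document}
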